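\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\vac}{\mathbb{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\qtr}{\widetilde{\mathrm{Tr}}\,}

\begin{document}

\title{Provable Thresholds and Efficient Classical Simulation for Fibonacci Anyon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton, Brell and Flammia argued heuristically that error correction with Fibonacci anyons is classically simulable, and numerically estimated a threshold of $0.125$ errors per edge for one qubit on a torus. The best threshold proved in their model is about $2\times10^{-5}$. We prove that, with the same lattice, noise and observables, an $L\times L$ system can store $\Theta(L^2)$ qubits in its fusion space at $0.1$ errors per edge, with failure probability $\e^{-\Omega(L^2)}$. For the original torus code we give a polynomial-time decoder that fails with probability $\e^{-\Omega(L)}$, and we prove that noise and recovery can be simulated exactly in polynomial time. The torus results are unconditional below $4.8\times10^{-4}$ errors per edge, and they extend to every noise rate at which some local decoder passes a finite-size test. Our unconditional thresholds remain below the numerical estimate.
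\end{abstract}

\maketitle

Fibonacci anyons are universal for quantum computation by braiding~\cite{FLW}, and this makes their error correction hard to study. Burton, Brell and Flammia~\cite{BBF} observed that typical noise splits into small pieces that can be simulated separately. They used this to estimate a threshold of $0.125\pm0.003$ pair creations per edge for a clustering decoder, and they left a rigorous treatment of simulability open. Later numerical work on Fibonacci codes rests on the same heuristic~\cite{SZBV}.

Rigorous work has since shown that thresholds exist. With perfect measurements, the proof of Wootton and Hutter~\cite{WH} gives a threshold of at least $15^{-4}\approx2\times10^{-5}$ for any anyon model, with a failure bound that is a stretched exponential in $L$. Faulty measurements and circuits are treated in Refs.~\cite{DP,LB,RDBB}, also by multiscale arguments. Kim and McGinley~\cite{KM} prove that exponentially accurate recovery maps exist for quantum double and string-net codes. Optimal decoding has been studied numerically for other nonabelian models~\cite{JSJV}. To our knowledge, no earlier work proves a Fibonacci threshold near the numerical one, proves suppression exponential in $L$ for an efficient Fibonacci decoder, or proves simulability.

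We address all three points. Theorem~\ref{t:main} proves a threshold of at least $0.1$, about $5000$ times the bound of Ref.~\cite{WH}, for a memory holding an extensive number of qubits. Theorems~\ref{t:torus} and~\ref{t:boot} prove exponential suppression and efficient simulation for the torus code itself.

Section~\ref{s:background} fixes the model. Section~\ref{s:simulation} states the results on decoding and simulation, and Section~\ref{s:results} states and discusses the threshold of $0.1$. The remaining proofs are in Section~\ref{s:technical}. No simulations were performed; every number comes from a closed formula given below.

\section{Background}\label{s:background}

\subsection{Topological model}

The charges are $\vac$ and $\tau$, with $\tau\times\tau=\vac+\tau$ and quantum dimensions $d_\vac=1$, $d_\tau=\varphi=(1+\sqrt5)/2$. We write $N_{ab}^c$ for the fusion coefficients, and
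\[
Q=1+\varphi^2,\qquad
F=\begin{pmatrix}\varphi^{-1}&\varphi^{-1/2}\\ \varphi^{-1/2}&-\varphi^{-1}\end{pmatrix}.
\]
Independent charges $a,b$ fuse to $c$ with probability $N_{ab}^c\,d_c/(d_ad_b)$.

Let $O$ be the normalized Wilson loop, equal to $1$ on total charge $\vac$ and to $-\varphi^{-2}$ on $\tau$. We label a charge distribution by its \emph{bias} $x=\langle O\rangle$. Biases multiply when independent charges are fused. At bias $x$, charge $c$ has probability $d_c^2\,m_x(c)$, where
\[
m_x(c)=\frac{1+\varphi^2x\,O(c)}{Q}.
\]
We also put $f(x)=-\sum_c d_c^2\,m_x(c)\ln m_x(c)$.

\subsection{Noise and error-correction}

We use the model of Ref.~\cite{BBF}. The torus is divided into $L\times L$ tiles, and an edge joins each pair of neighbouring tiles. A Poisson number of $\tau$ pairs, with mean $t$, is created across each edge. Only the total charge of a tile is accessible. We therefore fuse the contents of each tile and give the fusion record to the environment. The resulting channel does not depend on the order of fusion, since changing the order only changes the basis of the discarded record.

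The pairs on one edge thus combine into a single \emph{bond}, a pair of type $\vac$ or $\tau$ with bias
\[
\lambda=\e^{-t(1+\varphi^{-2})}.
\]
The edge is \emph{faulty} if the type is $\tau$, which has probability $p=\varphi^2(1-\lambda)/Q\le t$.

The decoder measures tile charges and transports them along edges, without error. For Theorem~\ref{t:main}, the encoder and decoder may also create pairs.

The \emph{damage} is the set of edges that are faulty or have been used for transport. Suppose the system starts without anyons and every connected component of the damage is contractible. We use three standard consequences of the anyon axioms~\cite{BBF,WH}. Each component has total charge $\vac$, so it never holds exactly one anyon. Each component evolves as it would alone. Finally, if no anyons remain, the logical state of the torus is unchanged.

\section{Simulation}\label{s:simulation}

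\subsection{Classical simulability}

The obstacle to a proof is that recovery joins components of the noise. We control this with the \emph{moat decoder}, a nonabelian form of union-find decoding~\cite{DN} and of the moat-growing algorithm of Goemans and Williamson~\cite{GW}.

A \emph{seed} is a tile that is occupied in the first syndrome. Each seed $u$ has a radius $s_u$, initially zero. The seeds are partitioned into clusters, initially singletons. A cluster holds at most one anyon, and it is \emph{live} if it holds one and \emph{dead} otherwise. While there is a live cluster, the decoder performs the following step.
\begin{enumerate}
\item Add $1/2$ to the radius of every seed in a live cluster.
\item While two seeds $u,v$ in different clusters satisfy $s_u+s_v\ge\mathrm{dist}(u,v)$, join them by a \emph{link} (a shortest lattice path) and merge their clusters. If both clusters were live, transport one anyon to the other within the chain of links between them, and measure the outcome.
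\end{enumerate}
Dead clusters keep their radii. Failure is declared if an anyon remains after $2L$ steps, so the decoder runs in polynomial time. In the analysis we stop it as soon as the damage becomes noncontractible, and count this as failure.

\begin{lemma}\label{l:witness}
For any faults and measurement outcomes, each component of the damage lies in a connected edge set consisting of $n$ faulty edges and at most $2n$ other edges, for some $n$.
\end{lemma}

We call such a set a \emph{witness} of order $n$. Counting witnesses gives the following theorem, in which $p_0=(4/27)^4>4.8\times10^{-4}$.

\begin{theorem}\label{t:torus}
Consider any anyon model and any edge noise for which $k$ given edges are all faulty with probability at most $p^k$, where $p<p_0$. The moat decoder fails with probability at most
\[
6L^2\,\frac{(p/p_0)^{L/3}}{1-p/p_0}.
\]
For Fibonacci pair-creation noise, the full measurement record can be sampled exactly, in polynomial time with probability $1-L^{-\gamma}$ for any fixed $\gamma$. If $p<p_0/\varphi^2$, the expected time is $O(L^2)$, apart from the decoder's own classical processing.
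\end{theorem}

These conclusions are not confined to small $p$. Divide the lattice into $b\times b$ blocks, with $b\mid L$ and $L\ge6b$, and measure diameters in the maximum norm. A \emph{pre-decoder of range $b$} is a circuit of tile measurements, transports and local classical processing. It is the same on every block and for every $L$, and its light cones have radius at most $b$. After it has acted, a block is \emph{bad} if it meets a damage component that still holds an anyon or has diameter at least $b$.

\begin{theorem}\label{t:boot}
There is an absolute constant $\epsilon_0>0$ with the following property. Suppose that at noise rate $t$ some pre-decoder leaves a given block bad with probability less than $\epsilon_0$. Then at rate $t$ there is a polynomial-time decoder that fails with probability $\e^{-\Omega(L)}$. Its measurement record can be sampled exactly, in polynomial time with probability $1-L^{-\gamma}$.

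The hypothesis holds whenever the clustering decoder of Ref.~\cite{BBF} is subcritical in the following sense: uniformly in $L$, a given tile ever lies in a cluster or damage component of diameter above $k$ with probability $o(k^{-4})$.
\end{theorem}

The data of Ref.~\cite{BBF} suggest that this condition holds for $t<0.125$. We do not prove that it does.

\subsection{Simulation algorithm}\label{s:alg}

As in Ref.~\cite{BBF}, we keep one state vector for each damage component. We lift the component to the plane, order its anyons by a generic linear projection, and use the standard fusion basis for that order. A hop is then a sequence of $R$-moves, at most one for each other anyon. A fusion is an $F$-move followed by a projection sampled from the Born rule. When components join, we replay their recorded histories in the joint basis.

A component inside a witness of order $n$ has at most $2n$ anyons and $3n$ edges. Its whole history therefore costs $\mathrm{poly}(n)\,\varphi^{2n}$ arithmetic operations.

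\section{Results}\label{s:results}

\subsection{Threshold}

To reach noise rates comparable with the numerical threshold, we store information in the fusion space of many anyons.

\begin{theorem}\label{t:main}
There are constants $R,c>0$ such that, for all $t\le0.1$ and all large $L$, the $L\times L$ system stores $RL^2$ qubits with error at most $\e^{-cL^2}$. Encoding and decoding use $\mathrm{poly}(L)$ pair creations, transports, tile measurements and classical operations.
\end{theorem}

Colour the tiles as a checkerboard. Black tiles are \emph{data tiles} and start with one $\tau$, while white tiles start empty. A \emph{domino} is a data tile together with the white tile below it. A \emph{patch} is the union of the $M\approx\ell^2/2$ dominoes whose data tiles lie in an $\ell\times\ell$ square.

Place two further anyons just outside the patch. The patch then defines an ordinary finite-dimensional channel. Its input is the fusion space of the $M+2$ anyons with total charge $\vac$, and its output is the state of the patch after the noise.

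\begin{proposition}\label{p:ci}
At $\lambda=0.87$, this channel has coherent information at least $0.004\,M-O(\ell)$ nats on a suitable input.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $t\le0.1$ then $\lambda>0.87$, and the decoder can add pairs to make $\lambda=0.87$. Fix $\ell$ so that the coherent information is positive. Place $\Theta(L^2)$ patches on the torus, separated by margins of large constant width. No edge touches two patches, so they are independent uses of one fixed channel.

Positive coherent information implies that, for any $\delta>0$, a constant number of uses transmits a qubit with error below $\delta$~\cite{LSD}. A Pauli twirl makes the remaining errors independent Pauli errors. There are stabilizer codes of constant rate whose polynomial-time decoders correct any errors on a constant fraction $\delta_0$ of the qubits~\cite{LZ}. Concatenate with such a code and take $\delta<\delta_0$. The Chernoff bound gives error $\e^{-\Omega(L^2)}$.

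It remains to use only the allowed operations. After the noise, sweep the anyons of each margin into one tile to clear a workspace, and measure the tiles of the patch. Read the total charge of the patch by carrying probe anyons around it. This leaves its interior undisturbed, and the error is exponentially small in the number of probes. Braids are dense in the projective unitary group of each fusion space~\cite{FLW}. With ancilla pairs and the Solovay--Kitaev theorem~\cite{SK}, every constant-size operation, including conversion between a patch and qubits, can therefore be performed with error $\e^{-L^2}$ in $\mathrm{poly}(L)$ moves. Qubits travel between patches as neutral groups of four anyons.
\end{proof}

\subsection{Discussion}

Theorem~\ref{t:main} brings the proved threshold to $80\%$ of the numerical estimate of Ref.~\cite{BBF}, and it replaces one logical qubit by $\Theta(L^2)$. It does not exceed that estimate. It also concerns a different encoding, whose constant overheads are far too large for practical use. Larger windows in the entropy bounds below, or a sparser pattern of data tiles, may give a higher threshold.

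Theorems~\ref{t:torus} and~\ref{t:boot} give the simulability argument of Ref.~\cite{BBF} a rigorous form. Their exponent is linear in $L$, which is the best possible order. Even for the abelian surface code, the union-find analysis of Ref.~\cite{YLY} gives an exponent $L^{\eta/\log\log L}$, although it covers circuit noise.

Like Ref.~\cite{BBF}, and unlike Refs.~\cite{DP,LB,RDBB}, we assume perfect measurement and recovery. Whether Lemma~\ref{l:witness} has a fault-tolerant nonabelian counterpart is open.

\section{Technical details}\label{s:technical}

The coherent information is the entropy of the output minus that of the environment. We bound each by the entropy of a small window, in the spirit of the Markov entropy decomposition~\cite{PH}, and then evaluate the two windows. The last subsection treats the decoder.

\subsection{Physical model}

A state of the anyons in a disc has the form $\bigoplus_cp_c\rho_c$, where $c$ is the total charge. Following Ref.~\cite{BKP}, let $\qtr=\sum_cd_c\,\mathrm{Tr}_c$, let $\tilde\rho=\bigoplus_cp_c\rho_c/d_c$, and let $\tilde S=-\qtr\tilde\rho\ln\tilde\rho$. Then $\tilde S$ is the von Neumann entropy plus $\sum_cp_c\ln d_c$. It is additive over states prepared independently in disjoint discs.

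Our states are block diagonal in the tile charges $c_v$. Put $D=\prod_vd_{c_v}$, write $\tilde\rho=DP$, and define
\begin{equation}\label{e:H}
H=\tilde S+\sum_v\langle\ln d_{c_v}\rangle=-\qtr(DP\ln P).
\end{equation}
A single tile of bias $x$ has $P=m_x$ and $H=f(x)$. A disc may also contain \emph{spectators}, which are anyons counted in $\tilde S$ but not in $D$.

\begin{lemma}\label{l:dp}
If $U\subset U'$ are discs, a channel applied inside $U$ cannot decrease $H(U')-H(U)$.
\end{lemma}

\begin{proof}
The quantity $\tilde S(U)-\tilde S(U')$ is the relative entropy of $\tilde\rho_{U'}$ with respect to $\tilde\rho_U\otimes\mathrm{id}$. The channel maps this pair to the corresponding pair for the new state, so the claim follows from monotonicity of relative entropy~\cite{Lind}. The terms $\langle\ln d_{c_v}\rangle$ cancel inside $U$ and are unchanged outside it.
\end{proof}

\begin{lemma}\label{l:spec}
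Create a pair of type $a$ with probability $w_a$, fuse one member into a tile, and keep the other beside it as a spectator. Then $H$ increases by $\sum_aw_a\ln(d_a/w_a)$, whatever the state.
\end{lemma}

\begin{proof}
For initial tile charge $c'$ and final charge $c$, the Kraus operator is $\sqrt{w_ad_c/(d_ad_{c'})}$ times the isometry that splits $c'$ into $c$ and $a$. Different triples $(c',a,c)$ give orthogonal ranges. Hence $\tilde S$ increases by $\langle\ln(d_ad_{c'}/w_ad_c)\rangle$, while the second term of Eq.~\eqref{e:H} increases by $\langle\ln(d_c/d_{c'})\rangle$.
\end{proof}

The increase is $\ln\varphi$ for a $\tau$ pair, and we write $\sigma$ for its value on a bond. If the far end of the bond is counted as a tile, the increase is $f(\lambda)$.

A bond is a mixture of a \emph{closed} bond of type $\vac$, with probability $\lambda$, and an \emph{open} bond of bias $0$, with probability $1-\lambda$. A \emph{source} is an independent charge fused into a tile, whose partner lies outside the disc. The next lemma is the handle-slide property familiar from topological field theory. It gives weights like those of a $Q$-state Potts model, whose relation to Fibonacci nets is known~\cite{FFNWW}.

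\begin{lemma}\label{l:open}
Suppose $k$ initially empty tiles are joined by a tree of open bonds and receive sources of total bias $x$. Then $P=Q^{1-k}m_x(c)$, where $c$ is their total charge. The same holds for four open bonds around an empty face.
\end{lemma}

\begin{proof}
We claim that an open bond fuses its two tiles to a charge $c$, discards the record, and splits $c$ into $(a,b)$ with probability $N_{ab}^cd_ad_b/(Qd_c)$. If both tiles hold $\tau$ before and after, the amplitude for bond type $j$ is $\varphi F_{jc}/\sqrt{Qd_c}$. Unitarity of $F$ then gives the stated probability and removes the coherence between values of $c$. Every other transition allows only one $c$, and it has probability $1/Q$ because a fresh $\tau$ annihilates a $\tau$ with probability $\varphi^{-2}$. This proves the claim.

Since the order of fusion is immaterial, a source or the end of another bond can be slid along an open bond. Slide all sources to a root tile, which then has $P=m_x(c)$, and apply the bonds outwards. Each splitting multiplies $\tilde\rho$ by $d_ad_b/(Qd_c)$ and $D$ by $d_ad_b/d_c$, so it divides $P$ by $Q$. The fourth bond of a face slides into a single tile, where it has no effect.
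\end{proof}

\subsection{Entropy of the environment}

We choose the input whose restriction to the data anyons is $\tilde\rho=\mathrm{id}/\varphi^M$. Each data anyon is then a source of bias $-\varphi^{-2}$.

To dilate the channel, prepare each bond as $\sqrt{1-p}\,|\vac\vac\rangle+\sqrt p\,|\tau\tau\rangle$, and keep the fusion record of tile $v$ in an ordinary register $E_v$. The records include the bond types, so discarding them gives the correct channel. The rest of the environment is the fusion space of the $O(\ell)$ anyons left outside the patch. Hence
\begin{equation}\label{e:ci}
I_c\ge H(\text{patch})-\sum_v\langle\ln d_{c_v}\rangle-S(E)-O(\ell),\qquad E=\bigotimes_vE_v .
\end{equation}

Let $U$ be a $2\times2$ square of tiles, or three tiles of such a square. The state of $E_U$ depends only on the data anyons in $U$ and the bonds touching $U$. Keep the outer ends of these bonds, and a partner for each data anyon, as spectators on the outside of $U$. The anyons and $E_U$ are then jointly pure, with total charge $\vac$, so $S(E_U)=\tilde S$. Both shapes have eight outgoing bonds, and Lemma~\ref{l:spec} gives
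\[
S(E_U)=H_U+8\sigma+M_U\ln\varphi-\sum_{v\in U}\langle\ln d_{c_v}\rangle .
\]
Here $M_U$ counts the data tiles in $U$, and $H_U$ is the value of $H$ for the internal bonds of $U$ acting on empty tiles. For three tiles $H_U=2f(\lambda)$. For the square we write $H_U=H_\square$.

Expand $S(E)$ by the chain rule in reading order. By strong subadditivity, each interior term can only increase if we condition on just the three tiles to the left, above and above left. The patch has $2M$ tiles, so
\begin{equation}\label{e:env}
S(E)+\sum_v\langle\ln d_{c_v}\rangle\le2M\,[H_\square-2f(\lambda)]+M\ln\varphi+O(\ell).
\end{equation}

\subsection{Entropy of the output}

Add the dominoes one at a time, in reading order of their data tiles. After the first two rows, their union $U$ is always a disc. Let the next domino have data tile $a$, and let $U'$ be the enlarged disc. Away from the boundary, the northern, western and eastern neighbours of $a$ lie in $U$, and the southern neighbour is new.

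By Lemma~\ref{l:dp}, omitting the fusion in all data tiles of $U$ can only lower $H(U')-H(U)$. The bond ends in those tiles become spectators. The state is now a product over disjoint discs, and all factors cancel in the difference except those containing $a$ and its neighbours. The spectators of these neighbours cancel as well, by Lemma~\ref{l:spec}.

Apart from their bonds to $a$, the northern, western, eastern and southern neighbours have $0$, $1$, $2$ and $3$ bonds to later data tiles. These bonds act as sources. The northern neighbour contributes $f(\lambda)$ to both terms of the difference, and the western and eastern neighbours contribute $f(\lambda^2)$ and $f(\lambda^3)$ to $H(U)$. Therefore
\begin{equation}\label{e:out}
H(\text{patch})\ge M\,[H_\star-f(\lambda^2)-f(\lambda^3)]-O(\ell).
\end{equation}
Here $H_\star$ is the value of $H$ for a star whose centre receives a $\tau$ source and is bonded to three leaves, where leaf $i$ receives a source of bias $\lambda^i$. For the error term, the first two rows have $H\ge0$, and the same argument bounds each of the $O(\ell)$ boundary increments below by a constant.

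\subsection{The two windows}

Set $\lambda=0.87$, $r=(1-\lambda)/Q=0.0359311$ and $q=\lambda+r$. Then $f(\lambda)=0.402386$ and $f(\lambda^4)=0.915783$.

\emph{The square.} By Lemma~\ref{l:open}, $P$ is a sum over sets of open bonds. A set of $j\le3$ bonds has coefficient $\lambda^{4-j}r^j$, and the full set has coefficient $Qr^4$. Each coefficient multiplies the projector onto charge $\vac$ for every connected group of tiles.

The total charge is $\vac$, so sectors with at most three $\tau$'s are one-dimensional. The sector with four is two-dimensional. In it, the two pairings give rank-one projectors with overlap $\varphi^{-1}$, whose sum has eigenvalues $1\pm\varphi^{-1}$. The table lists each eigenvalue $y$ of $P$ and its weight $w$ under $\qtr(D\,\cdot)$.
\[
\begin{array}{l|l|l|c|c}
\text{occupied tiles}&y&\text{value}&w&-wy\ln y\\ \hline
\text{none}&q^4+\varphi^2r^4&0.6735712&1&0.266169\\
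\text{two adjacent}&q^3r+\lambda r^3+\varphi^2r^4&0.0267598&4\varphi^2&1.014680\\
\text{two opposite}&2q^2r^2+\varphi r^4&0.00212185&2\varphi^2&0.068388\\
\text{three}&q^2r^2+2\lambda r^3+\varphi^2r^4&0.00114466&4\varphi^3&0.131358\\
\text{four}&\lambda^2r^2(1+\varphi^{-1})+4\lambda r^3+Qr^4&0.00174859&\varphi^4&0.076092\\
\text{four}&\lambda^2r^2(1-\varphi^{-1})+4\lambda r^3+Qr^4&0.00054072&\varphi^4&0.027880
\end{array}
\]
As a check, $\sum wy=1$. Summing the last column gives $H_\square<1.58458$.

\emph{The star.} For a set $\omega$ of leaves, let $O_\omega$ be the Wilson loop around the centre and those leaves. Lemma~\ref{l:open} gives
\[
P=\frac1Q\sum_\omega r^{|\omega|}\prod_{i\notin\omega}\lambda\,m_{\lambda^i}(c_i)\,
\Bigl(1-O_\omega\prod_{i\in\omega}\lambda^i\Bigr).
\]
Let $J$ be the set of leaves with charge $\tau$. Using $\lambda m_x+r=m_{\lambda x}$, we obtain
\[
P=\frac{1-\Delta}{Q}\prod_im_{\lambda^{i+1}}(c_i),\qquad
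\Delta=V_J\sum_{\omega\subset J}O_\omega\prod_{i\in\omega}\beta_i\prod_{i\in J\setminus\omega}\alpha_i,
\qquad V_J=\prod_{i\notin J}v_i ,
\]
with the following coefficients.
\[
\begin{array}{l|ccc}
&i=1&i=2&i=3\\ \hline
\alpha_i=\lambda(1-\lambda^i)/(1-\lambda^{i+1})&0.465241&0.619323&0.695623\\
\beta_i=\lambda^i(1-\lambda)/(1-\lambda^{i+1})&0.465241&0.288134&0.200433\\
v_i=1-r(1-\lambda^i)/m_{\lambda^{i+1}}(\vac)&0.994332&0.988398&0.982241
\end{array}
\]
Let $\langle\cdot\rangle_J$ be the expectation for independent charges, with the leaves fixed by $J$ and the centre of bias $0$. Then
\begin{equation}\label{e:star}
H_\star=f(\lambda^2)+f(\lambda^3)+f(\lambda^4)+\ln Q-\kappa,\qquad
\kappa=\sum_J\Pr(J)\,\kappa_J,\qquad
\kappa_J=\bigl\langle(1-\Delta)\ln(1-\Delta)\bigr\rangle_J .
\end{equation}
Under $\Pr$, the leaves are independent and leaf $i$ has bias $\lambda^{i+1}$.

For $|J|\le1$ we know the spectrum of $\Delta$. If $J=\emptyset$, it takes the values $V_J$ and $-V_J/\varphi^2$, with probabilities $1/Q$ and $\varphi^2/Q$. If $J=\{i\}$, it takes the values
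\[
V_J(\alpha_i-\beta_i/\varphi^2),\qquad V_J(\beta_i-\alpha_i/\varphi^2),\qquad -V_J(\alpha_i+\beta_i)/\varphi^2,
\]
with probabilities $1/Q$, $1/Q$ and $\varphi/Q$.

For $|J|\ge2$ the loops do not commute, and we use a second moment. Since $y\ln y\le y(y-1)$ and $\langle\Delta\rangle_J=0$, we have $\kappa_J\le\langle\Delta^2\rangle_J$. Given $\omega,\omega'\subset J$, form three groups: the centre with $\omega\cap\omega'$, the set $\omega\setminus\omega'$, and the set $\omega'\setminus\omega$. With only three leaves, each group is consecutive around the centre and can be treated as one charge. Their biases are $0$, $x$ and $x'$, where $xx'=(-\varphi^{-2})^{|\omega\triangle\omega'|}$.

Write $O_\omega=(Q\Pi_\omega-1)/\varphi^2$, where $\Pi_\omega$ projects onto charge $\vac$ and has mean $1/Q$. The product $\Pi_\omega\Pi_{\omega'}$ has mean $1$ if the three charges are all $\vac$, mean $\varphi^{-4}$ if they are all $\tau$, and mean $0$ otherwise. Thus $\langle\Pi_\omega\Pi_{\omega'}\rangle_J=(1+\varphi^2xx')/Q^2$ and $\langle O_\omega O_{\omega'}\rangle_J=xx'/\varphi^2$. It follows that
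\[
\kappa_J\le\frac{V_J^2}{\varphi^2}\prod_{i\in J}\Bigl(\alpha_i^2+\beta_i^2-\frac{2\alpha_i\beta_i}{\varphi^2}\Bigr).
\]
The resulting values, of which the last four are upper bounds, are
\[
\begin{array}{c|cccccccc}
J&\emptyset&1&2&3&12&13&23&123\\ \hline
\Pr(J)&0.428698&0.091509&0.140705&0.191753&0.030035&0.040931&0.062936&0.013434\\
\kappa_J&0.27867&0.04788&0.06541&0.09011&0.03257&0.04169&0.05208&0.01410
\end{array}
\]
and so $\kappa<0.15650$.

\begin{proof}[Proof of Proposition~\ref{p:ci}]
By Eqs.~\eqref{e:ci}--\eqref{e:star}, the coefficient of $M$ in the lower bound on $I_c$ is
\begin{align*}
f(\lambda^4)+\ln Q-\kappa-\ln\varphi-2H_\square+4f(\lambda)
&>0.91578+1.28593-0.15650-0.48122-3.16916+1.60954\\
&>0.004 .\qedhere
\end{align*}
\end{proof}

\subsection{Decoding and error-correction}

The proof of Lemma~\ref{l:witness} combines the half-edge charging of Ref.~\cite{DN} with the degree count of Ref.~\cite{GW}. The added ingredient is a closure operation that makes the count valid for each component separately.

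\begin{proof}[Proof of Lemma~\ref{l:witness}]
Number the steps $k=0,1,\dots$. The links form a forest on the seeds, each cluster is a subtree, and the set of occupied seeds only shrinks.

\emph{Geometry.} At the start of step $k$, all radii in a cluster agree modulo $1$, and in a live cluster they equal $k/2$ modulo $1$. To see this inductively, consider the gap $\mathrm{dist}(u,v)-s_u-s_v$ between seeds of different clusters. It is a positive multiple of $1/2$, and it is an integer if both clusters are live. Growth therefore never makes it negative. Links form with $s_u+s_v=\mathrm{dist}(u,v)$, which preserves the congruences.

Let the \emph{region} of a cluster be the union of the closed balls of radius $s_u$ about its seeds, with edges viewed as unit segments. At the start of a step the regions are disjoint, and each contains its cluster's links. A region never contains a seed of another cluster, so a transport meets no third anyon.

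\emph{Charging.} Let $C$ be live at the start of step $k$. The damage component of its anyon holds another anyon, which lies outside the region of $C$. Follow a path in this component from the first anyon to the second, and let $C$ \emph{claim} the first half-edge not contained in its region. This half-edge is contained in no region, so it belongs to a faulty edge.

The claimed half-edge is covered during step $k$ and is never claimed later. Its initial point is a vertex if $k$ is even and a midpoint if $k$ is odd. Two clusters claiming it in the same step would therefore share that point, which is impossible. Each faulty edge is thus claimed at most twice.

\emph{Closure.} Let $\mathcal F$ be the smallest set of links that contains every chain used for transport and obeys the following rule. If $uv\in\mathcal F$, and the cluster of $u$ is live at the start of a step when $uv$ does not yet exist, then $\mathcal F$ contains the chain from $u$ to that cluster's anyon.

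Every link of $\mathcal F$ lies on a simple path in $\mathcal F$ whose two ends were occupied at the start of the step in which the link formed. This is clear for transport chains. For a chain added by the rule, take the path already found for $uv$ and replace its part on the side of $u$ by the new chain. The result is simple because the links form a forest, and both its ends were still occupied after the links of the chain had formed.

\emph{Counting.} Let $W$ be a component of the union of the faulty edges and the links of $\mathcal F$, and let it contain $n$ faulty edges. Every damage component lies in such a $W$. At the start of step $k$, consider the forest whose vertices are the clusters and whose edges are the links of $\mathcal F$ in $W$ that do not yet exist.

A dead cluster is not a leaf of this forest. Indeed, the path through any incident link has both ends in live clusters, so it must leave the dead cluster by a second link. If $a_k$ live clusters have positive degree, their degrees therefore sum to at most $2a_k$.

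A link has length $s_u+s_v$ when it forms, so in every step up to then it gains $1/2$ from each live end. The links of $\mathcal F$ in $W$ hence have total length at most $\sum_ka_k$. By the closure rule, each cluster counted by $a_k$ has its anyon in $W$, so it claims half of a faulty edge of $W$. Therefore $\sum_ka_k\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
We count connected sets, as in Ref.~\cite{KP}. A connected edge set through a given vertex lifts injectively to a rooted subtree of the $4$-regular tree: lift a spanning tree and attach the other edges as leaves. With weight $w$ per edge, these subtrees have generating function $(1+z)^4$, where $z$ is the least positive root of $z=w(1+z)^3$. At $w=4/27$ we have $z=1/2$, and the sum is less than $6$.

Split $w$ into $4/81$ for a faulty edge and $8/81$ for any other edge. A witness of order $n$ then has weight at least $[(4/81)(8/81)^2]^n=p_0^n$. There are thus at most $6p_0^{-n}$ candidates through a vertex, and one of them occurs with probability at most $6(p/p_0)^n$.

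While the damage is contractible, no live cluster can be the only one. A cluster that is live after $2L$ steps has absorbed all the others. So if the damage stays contractible, the decoder removes every anyon and succeeds. Otherwise some witness has at least $L$ edges, and so has order $n\ge L/3$. Summing over $n$ and over vertices gives the failure bound.

With probability $1-L^{-\gamma}$, all witnesses have order $O(\log L)$, and the algorithm of Section~\ref{s:alg} runs in polynomial time. Its expected cost is at most $L^2\sum_{n\ge0}\mathrm{poly}(n)\,(\varphi^2p/p_0)^n$, which is $O(L^2)$ when $p<p_0/\varphi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boot}]
Let $\epsilon$ be the probability that a block is bad. This event depends only on records within distance $b$ of the block, and their light cones lie within distance $2b$. Blocks at pairwise block distance at least $6$ have light cones in disjoint discs, so they are bad independently. Any $j$ blocks include $j/121$ blocks that are this far apart. They are therefore all bad with probability at most $\epsilon^{j/121}$.

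Damage components of diameter less than $b$ that hold no anyon leave the state unchanged, and we may forget them. All other components meet only bad blocks. Now regard the blocks as tiles, and call an edge between two blocks faulty if both are bad. Any $j$ such edges touch at least $j/2$ blocks, so they are all faulty with probability at most $\epsilon^{j/242}$.

Fuse the anyons within each block and run the moat decoder on the block lattice. With $\epsilon_0=p_0^{242}$, Theorem~\ref{t:torus} gives failure probability $\e^{-\Omega(L/b)}$. With probability $1-L^{-\gamma}$, all witnesses on the block lattice have order $O(\log L)$. Every component met by the simulation then has $O(b^2\log L)$ tiles, and the running time is polynomial.

For the last statement, stop the clustering decoder after $k$ rounds, freeze any cluster of diameter above $k$, and break ties by a local rule. Each round has range $O(k)$, so this is a pre-decoder of range $b=O(k^2)$, and we take $b>k$. By locality, $\epsilon$ can be computed on the torus with $L=6b$, which has $O(k^4)$ tiles. By the union bound, with probability $1-o(1)$ no cluster or damage component there has diameter above $k$. In that case the decoder finishes within $k$ rounds, the truncation has no effect, and no block is bad. Hence $\epsilon<\epsilon_0$ for large $k$.
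\end{proof}

\end{document}
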